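\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Renormalization of the small-mass limit]{Renormalization of the small-mass limit of the Generalized Langevin Equation with state-dependent power-law memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

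\begin{document}

\begin{abstract}
We study the small-mass limit of the Generalized Langevin Equation when the memory kernel decays like $t^{-\alpha}$, $0<\alpha<1$, and the friction and noise depend on the position. For Markovian friction, state dependence adds a finite noise-induced drift to the limit. We show that for power-law memory this drift diverges like the logarithm of the mass, and we compute the vector field $D$ that multiplies the logarithm. Once this term is subtracted, the position converges in probability, in any dimension, to the unique local solution of a singular time-fractional equation. Without the subtraction, a limit exists for all initial positions if and only if $D\equiv0$. In particular, the Smoluchowski--Kramers approximation fails in every non-uniform temperature field. Under the fluctuation-dissipation relation, $D$ vanishes, the finite drift is an explicit entropic force, and the convergence holds on all bounded time intervals.
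\end{abstract}

\maketitle

\section{Introduction}

A particle that interacts with a heat bath through a nonlinear function of its position obeys a Generalized Langevin Equation (GLE) with state-dependent coefficients \cite{Zw}. We consider it in the form
\begin{equation}\label{eq:GLE}
\begin{aligned}
\dot x_t&=v_t,\\
m\dot v_t&=-\gamma v_t+b(x_t)-A(x_t)\int_0^tK(t-r)G'(x_r)v_r\,dr+\sigma(x_t)F_t+\sqrt{2\gamma}\,\dot W_t .
\end{aligned}
\end{equation}
Here $x_t\in\R^d$, $m>0$ is the mass, $\gamma\ge0$ is a viscous drag, $b$ is an external force and $W$ is a Brownian motion. The map $G:\R^d\to\R^N$ describes the coupling to the bath and $G'$ is its Jacobian. The noise $F$ is a centered stationary Gaussian process in $\R^N$ with covariance $K(|t-s|)I$. In thermal equilibrium the fluctuation-dissipation relation gives $A=\sigma=G'^\top$. A temperature field $\cT(x)$ is modeled by $A=G'^\top$ and $\sigma=\sqrt{\cT}\,G'^\top$. We are interested in kernels with $K(t)\sim t^{-\alpha}$, $\alpha\in(0,1)$, which describe subdiffusion \cite{KX}.

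Without memory, the limit $m\to0$ is well understood. If the friction depends on the position, the limiting equation contains an additional finite term, the \emph{noise-induced drift}. It was identified in general by Hottovy, McDaniel, Volpe and Wehr \cite{HMVW}; see \cite{HHV} for unbounded coefficients and \cite{Bla} for a recent approach in equilibrium. Lim and Wehr \cite{LW} and Lim, Wehr and Lewenstein \cite{LWL} extended this theory to state-dependent GLEs. Their kernels decay exponentially and admit a finite-dimensional Markovian realization. The infinite-dimensional case, which is needed for power laws, is left open in \cite{LWL}.

For power-law memory, the results that we know of concern constant coefficients. Stationary states are studied in \cite{GHMN,HMN}. Nguyen \cite{Ng} proved the small-mass limit for a bounded kernel and a fixed $\gamma>0$, and a short-memory limit for $\alpha>1$. He asked whether the second limit has a counterpart for $\alpha\le1$, and whether the two limits can be taken together. The overdamped equation with a Caputo derivative was introduced in \cite{LLL}. Small-mass limits with fractional noise but instantaneous friction are treated in \cite{BT,YZ}.

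The purpose of this paper is to determine the small-mass limit of \eqref{eq:GLE} for every $\alpha\in(0,1)$, with or without the fluctuation-dissipation relation. We send the mass, the viscous drag and the microscopic time scale of the memory to zero together. The answer differs in kind from the Markovian one. The noise-induced drift is
\[
\frac{\sin\pi\alpha}{\pi(2-\alpha)}\,\log\frac1m\;D(x)+O(1)
\]
for an explicit vector field $D$. After this divergence is subtracted, the position converges (Theorem~\ref{thm:main}). If it is not subtracted, it destroys the limit (Theorem~\ref{thm:fail}). In equilibrium it cancels, and we obtain a global overdamped dynamics that does not depend on the microscopic details (Theorem~\ref{thm:eq}).

The obstacle is that the limiting position has H\"older regularity just below $\alpha/2$, while the noise and the memory force have regularity just below $-\alpha/2$. Their products with $\sigma(x)$ and $A(x)$ are therefore not classically defined for any $\alpha$. The second product is the leading term of the limiting equation, which is thus quasilinear. We compare the solution near each time with the Gaussian solution of the equation with frozen coefficients, and show that the error has twice the regularity, uniformly in the mass.

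Several ideas are borrowed. We use Gubinelli's controlled paths \cite{Gub,FH}, and the frozen-coefficient description of quasilinear equations due to Otto and Weber \cite{OW}. Rough paths were applied to a Markovian small-mass limit in \cite{FGL}, and a strong magnetic field was shown to require renormalization in \cite{BCF}. Semilinear rough Volterra equations are solved in \cite{BFGMS,PT,HT}, with renormalization in \cite{BFGMS}. The cancellation in equilibrium is analogous to the one for geometric stochastic heat equations \cite{BGHZ}. To exclude explosion we combine Bourgain's use of invariant measures \cite{Bou} with a transfer of the initial condition to the noise, in the spirit of \cite{HM}.

Section~\ref{sec:results} states the results. Section~\ref{sec:frozen} analyzes the frozen equation and computes the divergence. Section~\ref{sec:limit} proves Theorems~\ref{thm:main} and~\ref{thm:fail}, and Section~\ref{sec:eq} treats the equilibrium case.

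\section{Summary of Results}\label{sec:results}

Fix $\alpha\in(0,1)$ and set
\[
H=\frac\alpha2,\qquad \kappa=\frac{\sin\pi\alpha}{\pi},\qquad K_0(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad R_*(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)} .
\]
Then $K_0*R_*=1$ and $K_0(t)R_*(t)=\kappa/t$, where $*$ is convolution on $[0,\infty)$. The Caputo derivative is $\partial^\alpha y=\frac{d}{dt}K_0*(y-y_0)$. We write $y_{s,t}=y_t-y_s$, and $\|y\|_{\beta,T}$ for the $\beta$-H\"older seminorm on $[0,T]$. Primes are derivatives in space and dots are derivatives in time.

\begin{assumption}\label{as:K}
$K(t)=\int_{(0,\infty)}e^{-\lambda t}\mu(d\lambda)$ for a positive measure $\mu$. There are $C>0$ and $\delta\in(0,1-\alpha)$ such that
\[
\big|\mu((0,\lambda])-\kappa\lambda^\alpha/\alpha\big|\le C\min(\lambda^\alpha,\lambda^{\alpha+\delta}),\qquad\lambda>0 .
\]
\end{assumption}

This covers $K=K_0$. Up to a constant factor, it also covers the infinite sums of exponentials in \cite{GHMN,Ng}.

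\begin{assumption}\label{as:coef}
The maps $b:\R^d\to\R^d$, $G:\R^d\to\R^N$ and $A,\sigma:\R^d\to\R^{d\times N}$ are smooth. For each $a\in\R^d$, the eigenvalues of the friction matrix $g(a):=A(a)G'(a)$ lie in $(0,\infty)$.
\end{assumption}

Both assumptions are in force throughout. Let $M=g^{-1}\sigma$, with columns $M_1,\dots,M_N$, and define the vector fields
\begin{equation}\label{eq:D}
\cC_{kl}=A\,(M_k\cdot\nabla)(M_l\cdot\nabla)G,\qquad D=\sum_{k=1}^N\cC_{kk}.
\end{equation}

Fix $m>0$ and $\gamma\ge0$. For $\ep\in(0,1]$ put
\[
m_\ep=m\ep^{2-\alpha},\qquad\gamma_\ep=\gamma\ep^{1-\alpha},\qquad K_\ep(t)=\ep^{-\alpha}K(t/\ep).
\]
We study the solution $x^\ep$ of
\begin{equation}\label{eq:eps}
\begin{aligned}
dx&=v\,dt,\\
m_\ep\,dv&=\big(-\gamma_\ep v+b_\ep(x)-A(x)\,K_\ep*(G'(x)v)\big)dt+\sigma(x)\,dB^\ep+\sqrt{2\gamma_\ep}\,dW,
\end{aligned}
\end{equation}
where $b_\ep$ is specified below. If $K=K_0$ and $\gamma=0$, then only the mass depends on $\ep$. In general, this is the scaling that observes a fixed GLE with slowly varying coefficients on the time scale $\ep^{-1}$ and the length scale $\ep^{-H}$.

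For $\ep\in[0,1]$, $B^\ep$ is the time integral of a centered Gaussian noise with covariance $K_\ep(|t-s|)I$. Thus $B:=B^0$ is a multiple of a fractional Brownian motion with Hurst index $1-H$. We assume that $B^\ep_t\to B_t$ in probability for each $t$. This can always be arranged by Skorokhod's theorem, and for $K=K_0$ one takes $B^\ep=B$.

The initial position is $x_0\in\R^d$ and the initial velocity is $v_0+m_\ep^{-1/2}w$. Here $v_0\in\R^d$ and $w$ is a centered Gaussian vector, possibly zero, so both fixed and Maxwellian velocities are allowed. The objects $B^\ep,W,w$ are independent.

Since $x$ is $C^1$, the integral of $\sigma(x)$ against $B^\ep$ is defined by integration by parts. This turns \eqref{eq:eps} into a Volterra equation with locally Lipschitz coefficients. It has a unique local solution, which continues while $(x,v)$ is bounded and depends continuously on $K_\ep\in L^1_{loc}$ and on the path $B^\ep$. Norms of $x^\ep$ on $[0,T]$ are set to $+\infty$ if it does not exist on $[0,T]$.

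\subsection{Renormalized limit}

The limiting equation is, formally,
\begin{equation}\label{eq:lim}
A(x)\,\partial^\alpha G(x)=f(x)+\sigma(x)\dot B .
\end{equation}
To give it a meaning, let $X_t=\int_0^tR_*(t-u)\,dB_u$, so that $K_0*X=B$. For a random variable $Y$ write $Y^\circ=Y-\E Y$. Define
\begin{equation}\label{eq:area}
\begin{aligned}
\bA^\circ_{s,t}&=\lim\Big(\sum_iX_{s,t_i}\otimes B_{t_i,t_{i+1}}\Big)^\circ,\\
\bA_{s,t}&=\bA^\circ_{s,t}+\kappa\Big(\int_s^t\log u\,du\Big)I-\E[X_s\otimes B_{s,t}],
\end{aligned}
\end{equation}
where the limit is in $L^2(\Omega)$, along partitions of $[s,t]$ with vanishing mesh. Its existence is part of Proposition~\ref{prop:model}. We write $\cC\bA=\sum_{k,l}\cC_{kl}\bA^{kl}$.

\begin{definition}\label{def:sol}
Let $f$ be a smooth vector field. For a continuous path $x$ starting at $x_0$, put $\Lambda=K_0*(G(x)-G(x_0))$. We say that $x$ solves \eqref{eq:lim} on $[0,T]$ if, uniformly in $0\le s<t\le T$,
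\begin{align}
x_{s,t}&=M(x_s)X_{s,t}+O(|t-s|^\theta)\quad\text{for some }\theta>H,\label{eq:i}\\
A(x_s)\Lambda_{s,t}&=f(x_s)(t-s)+\sigma(x_s)B_{s,t}+\cC(x_s)\bA_{s,t}+o(t-s).\label{eq:ii}
\end{align}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a smooth vector field $S$, given by \eqref{eq:S} and independent of $b$ and of the initial data, for which the following holds. Let $f=b+S$, $x_0\in\R^d$ and $\beta\in(\alpha/3,H)$.
\begin{enumerate}
\item[(a)] Almost surely, \eqref{eq:lim} has a unique maximal solution $x$ on an interval $[0,\zeta)$ with $\zeta\in(0,\infty]$. If $\zeta<\infty$, then $\|x\|_{\beta,t}\to\infty$ as $t\uparrow\zeta$.
\item[(b)] Let $x^\ep$ solve \eqref{eq:eps} with
\begin{equation}\label{eq:counter}
b_\ep=b-\kappa\log(1/\ep)\,D .
\end{equation}
Then for all $T,\xi>0$,
\[
\P\big\{\zeta>T,\ \|x^\ep-x\|_{\beta,T}>\xi\big\}\to0,\qquad\ep\to0 .
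\]
\end{enumerate}
\end{theorem}

The logarithm has a simple heuristic origin. Take $d=N=1$ and $A=G'=1$. A force applied at time $t-u$ displaces the particle at time $t$ by about $R_*(u)$, as long as $u\gg\ep$. The mean of $\sigma(x_t)F_t$ should then be close to $\sigma'\sigma\int_\ep^1R_*K_0=\kappa\log(1/\ep)\,\sigma'\sigma$. In general the memory force contributes a second term of the same order, and $D$ is the sum of the two.

\subsection{Limit without the counterterm}

If $D\equiv0$, Theorem~\ref{thm:main} gives the small-mass limit of the original equation. Otherwise the particle moves a macroscopic distance in a vanishing time.

\begin{theorem}\label{thm:fail}
Let $x^\ep$ solve \eqref{eq:eps} with $b_\ep=b$, and let $t_\ep=(\kappa\log(1/\ep))^{-1/\alpha}$. The deterministic equation
\begin{equation}\label{eq:det}
A(y)\,\partial^\alpha G(y)=D(y),\qquad y_0=x_0,
\end{equation}
understood as in Definition~\ref{def:sol} with $B,X,\bA$ replaced by zero, has a unique maximal solution. If it exists on $[0,T]$, then
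\[
\sup_{0\le t\le T}\big|x^\ep_{t_\ep t}-y_t\big|\to0\quad\text{in probability}.
\]
If $D(x_0)\neq0$, no subsequence of $x^\ep$ converges in law in $C([0,T'];\R^d)$, for any $T'>0$.
\end{theorem}

Thus the Smoluchowski--Kramers approximation holds, locally in time and for all initial positions, if and only if $D\equiv0$. Here are two examples.

If $d=N=1$ and $\sigma$ does not vanish, then $D=AM(\sigma/A)'$. The approximation holds exactly when $\sigma/A$ is constant. For $A=G'$, this is the fluctuation-dissipation relation at some fixed temperature.

For a temperature field $\cT>0$ in any dimension, and any coupling $G$, we show in Lemma~\ref{lem:drift} that
\begin{equation}\label{eq:temp}
D=\tfrac12\nabla\cT .
\end{equation}
A light subdiffusive particle is therefore pushed toward hot regions by a force that grows without bound as its mass decreases. This cannot happen in the settings of \cite{HMVW,LW}, where the limit always exists.

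\subsection{Equilibrium limit}

We now impose the fluctuation-dissipation relation.

\begin{assumption}\label{as:eq}
$A=\sigma=G'^\top$ and $b=-\nabla\Phi$, where $\Phi$ is bounded below. Moreover, $G'$ and $G''$ are bounded, and $g=G'^\top G'\ge cI$ for some $c>0$.
\end{assumption}

\begin{theorem}\label{thm:eq}
Under Assumption~\ref{as:eq}, for all $m$, $\gamma$ and $K$,
\[
D=0,\qquad S=-\tfrac12\nabla\log\det g .
\]
For every $x_0$ we have $\zeta=\infty$ almost surely. Hence the solution of \eqref{eq:eps} with $b_\ep=b$ satisfies $\|x^\ep-x\|_{\beta,T}\to0$ in probability for all $T>0$ and $\beta<H$.

Almost surely, $x$ is the only path starting at $x_0$ that satisfies \eqref{eq:i} and
\begin{equation}\label{eq:riem}
\lim_{n\to\infty}\sum_{t_i<t}G'(x_{t_i})^\top(\Lambda-B)_{t_i,t_{i+1}}=-\int_0^t\nabla\big(\Phi+\tfrac12\log\det g\big)(x_u)\,du
\end{equation}
for all dyadic $t$, where $t_i=i2^{-n}$. If $e^{-\Phi}$ is integrable and $x_0$ is drawn independently with density proportional to $e^{-\Phi}$, then $x$ is stationary.
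\end{theorem}

The correction $\frac12\log\det g$ has the form of Fixman's potential \cite{Fix}. If $N=d$, then $y=G(x)$ solves the equation of \cite{LLL} in the corrected potential. If $N>d$, then \eqref{eq:riem} says that $\partial^\alpha y-\dot B$ balances the force in the directions tangent to the manifold $G(\R^d)$. The theorem then constructs the overdamped fractional Langevin dynamics on a curved manifold. The simplest case, $G=\mathrm{id}$, is a joint limit of the kind asked about in \cite{Ng}. Note that here the kernel is rescaled by $\ep^{-\alpha}$ instead of $\ep^{-1}$, and the bath starts in equilibrium.

\section{The frozen equation}\label{sec:frozen}

We write $h=t-s$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The point $a\in\R^d$ ranges over a compact set, and the constants in $\lesssim$ do not depend on $\ep$. We put $m_0=\gamma_0=0$ and $p=1/(1-H)\in(1,2)$.

Let $R=R(t,a)$ be the matrix solution of
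\begin{equation}\label{eq:R}
m\dot R+\gamma R+g(a)K*R=I,\qquad R(0)=0,
\end{equation}
and let $Q=K*\dot R$.

\begin{lemma}\label{lem:R}
For $t>0$ and $j=0,1,2$,
\begin{gather*}
K(t)\lesssim t^{-\alpha},\qquad|\dot K(t)|\lesssim t^{-1-\alpha},\qquad|K(t)-K_0(t)|\lesssim t^{-\alpha-\delta},\\
|\partial_t^jR(t)|\lesssim\min(t^{1-j},t^{\alpha-1-j}),\qquad|R(t)-g^{-1}R_*(t)|\lesssim t^{\alpha-1-\delta},\\
|Q(t)|\lesssim(1+t)^{\alpha-2},\qquad\Big|\int_0^tQ-g^{-1}\Big|\lesssim t^{\alpha-1}.
\end{gather*}
The same bounds hold for all derivatives in $a$.
\end{lemma}

\begin{proof}
The first line follows from $K(t)=t\int_0^\infty e^{-\lambda t}\mu((0,\lambda])\,d\lambda$. With $\hat K$ the Laplace transform,
\[
z\hat K(z)=\int_0^\infty\frac{z}{(z+\lambda)^2}\,\mu((0,\lambda])\,d\lambda .
\]
For $|\arg z|\le3\pi/4$ this is $O(|z|^\alpha)$ and equals $z^\alpha+O(|z|^{\alpha+\delta})$.

We have $\hat R(z)=(mz^2+\gamma z+z\hat K(z)g)^{-1}$. The inverse exists for $\operatorname{Re}z\ge0$, $z\neq0$, because $\operatorname{Re}\hat K(z)>0$ there and $g$ has positive eigenvalues. The term $z^\alpha g$ dominates for small $z$, and $mz^2$ dominates for large $z$. By compactness there is $\vartheta>\pi/2$ such that, for $|\arg z|\le\vartheta$,
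\[
|\hat R(z)|\lesssim\min(|z|^{-\alpha},|z|^{-2}),\qquad|\hat R(z)-z^{-\alpha}g^{-1}|\lesssim|z|^{\delta-\alpha}.
\]
These bounds persist under differentiation in $a$, since $\partial_a\hat R=-z\hat K\,\hat R(\partial_ag)\hat R$. Invert the Laplace transform along the boundary of $\{|z|\ge1/t,\ |\arg z|\le\vartheta\}$. A bound $|z|^{-c}$ on a transform gives the bound $t^{c-1-j}$ on the $j$-th time derivative, which proves the second line.

Finally, $Q=K*\dot R$ is bounded for $t\le1$. By \eqref{eq:R}, $\int_0^tQ=g^{-1}(I-m\dot R-\gamma R)$ and $Q=-g^{-1}(m\ddot R+\gamma\dot R)$. This gives the third line.
\end{proof}

Set $R_\ep(t)=\ep^{\alpha-1}R(t/\ep)$ and $R_0=g^{-1}R_*$. Uniformly in $\ep\in[0,1]$,
\begin{equation}\label{eq:unif}
K_\ep\lesssim t^{-\alpha},\quad|\dot K_\ep|\lesssim t^{-1-\alpha},\quad|\partial_t^jR_\ep|\lesssim t^{\alpha-1-j},\quad m_\ep|\dot R_\ep|\lesssim1 .
\end{equation}
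By dominated convergence, $K_\ep\to K_0$ in $L^1_{loc}$ and $R_\ep\to R_0$ in $L^p_{loc}$.

We next collect the objects on which the solution will depend continuously. Let $V=(\sigma,-A)$, a $d\times2N$ matrix. For $\ep>0$, given a H\"older path $B^\ep$, a continuous path $U$ and a smooth $b_\ep$, define
\begin{gather}
m_\ep\dot X^a+\gamma_\ep X^a+g(a)K_\ep*X^a=\sigma(a)B^\ep+U,\qquad X^a_0=0,\label{eq:frozen}\\
Z^a=\big(B^\ep,\ G'(a)K_\ep*X^a\big),\qquad\bJ^a_{s,t}=\int_s^tV'(a)[X^a_{s,u}]\,dZ^a_u+b_\ep(a)h .\notag
\end{gather}
For $\ep=0$, given $(B,X,\bA)$ and $f$, take $U=0$ and
\[
X^a=M(a)X,\qquad Z^a=(B,\ G'(a)M(a)B),\qquad\bJ^a_{s,t}=\cC(a)\bA_{s,t}+f(a)h ,
\]
so that \eqref{eq:frozen} still holds. We call $\bX^\ep=(X^a,Z^a,\bJ^a)_a$ the \emph{model}. Differentiating the identity $AG'M_l=\sigma e_l$ gives
\begin{equation}\label{eq:C}
\cC_{kl}=(M_k\cdot\nabla\sigma)e_l-(M_k\cdot\nabla A)G'M_l .
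\end{equation}
By \eqref{eq:area}, $\bA_{s,t}-\bA_{s,u}-\bA_{u,t}=X_{s,u}\otimes B_{u,t}$. Hence, for all $\ep\ge0$,
\begin{equation}\label{eq:chen}
\bJ^a_{s,t}-\bJ^a_{s,u}-\bJ^a_{u,t}=V'(a)[X^a_{s,u}]\,Z^a_{u,t}.
\end{equation}
For $\beta\in(\alpha/3,H)$ put $\nu=1-\alpha+\beta$, and define
\[
\nn{\bX}_{\beta,T,n}=\sup_{0\le s<t\le T}\Big(\frac{\|X^\cdot_{s,t}\|_{C^1}}{h^\beta}+\frac{\|Z^\cdot_{s,t}\|_{C^1}}{h^\nu}+\frac{\|\bJ^\cdot_{s,t}\|_{C^1}}{h^{\nu+\beta}}\Big),
\]
where the $C^1$ norm is taken over $|a|\le n$.

In the rest of this section, $U=\sqrt{2\gamma_\ep}\,W+m_\ep^{1/2}w$. The pair $(X^a,Z^a)$ is then centered Gaussian.

\begin{lemma}\label{lem:gauss}
For $\ep\in[0,1]$ and deterministic $\varphi$,
\begin{equation}\label{eq:gauss}
\Big\|\int\varphi\,dZ^a\Big\|_2\lesssim\|\varphi\|_{L^p},\qquad\|X^a_{s,t}\|_2\lesssim h^H,\qquad\big|\E[X^a_s\otimes Z^a_{s,t}]\big|\lesssim h\Big(1+\log_+\frac sh\Big).
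\end{equation}
For $\ep>0$,
\[
\E\int_s^tV'(a)[X^a_u]\,dZ^a_u=\int_s^te(u/\ep,a)\,du,
\]
where $e$ does not depend on $\ep$ and $|e(u,a)|\lesssim1+\log_+u$. The limit
\begin{equation}\label{eq:S}
S(a):=\lim_{u\to\infty}\big(e(u,a)-\kappa D(a)\log u\big)
\end{equation}
exists, is smooth in $a$ and does not depend on $w$. All these statements also hold for derivatives in $a$.
\end{lemma}

\begin{proof}
The pair $(X^a,Z^a)$ at parameter $\ep>0$ has the law of $(\ep^HX^a_{\cdot/\ep},\ep^{1-H}Z^a_{\cdot/\ep})$ at parameter $1$. The claims are invariant under this scaling, so we take $\ep=1$. The case $\ep=0$ follows from the estimates below for the terms involving only $B^1$, with $R_0,K_0$ in place of $R,K$.

Let $Y=K*X^a$ and $d\chi=\sigma\,dB^1+\sqrt{2\gamma}\,dW+\sqrt m\,w\,\delta_0$. Then $X^a=R*d\chi$ and $\dot Y=Q*d\chi$. Since $K\lesssim t^{-\alpha}$, the Hardy--Littlewood--Sobolev inequality gives $\|\int\psi\,dB^1\|_2\lesssim\|\psi\|_{L^p}$. As $p<2$, it follows that
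\[
\Big\|\int\psi\,d\chi\Big\|_2\lesssim\|\psi\|_{L^p}+\sup|\psi| .
\]
For $\psi(u)=\int\varphi(t)Q(t-u)\,dt$, both norms are $O(\|\varphi\|_{L^p})$, because $Q\in L^1\cap L^\infty$. For $\psi=R(t-\cdot)-R(s-\cdot)$, with $R=0$ at negative times, we have $\sup|\psi|\lesssim h\wedge1\le h^H$ and
\[
\|\psi\|_{L^p}^p\lesssim\int_0^{2h}u^{(\alpha-1)p}\,du+h^p\int_h^\infty u^{(\alpha-2)p}\,du\lesssim h^{Hp}.
\]
This proves the first two bounds in \eqref{eq:gauss}.

Next, $\E[X^a_s\otimes Z^a_{u,u'}]=\int_u^{u'}c(s,r)\,dr$ for the continuous function $c=(c^B,\,c^YG'^\top)$ given by
\begin{align*}
c^B(s,u)&=\int_0^sR(r)\sigma K(|u-s+r|)\,dr,\\
c^Y(s,u)&=\int_0^uc^B(s,u-r)\sigma^\top Q(r)^\top dr+2\gamma\int_0^{s\wedge u}R(s-r)Q(u-r)^\top dr\\
&\qquad+mR(s)\E[w\otimes w]Q(u)^\top .
\end{align*}
Lemma~\ref{lem:R} gives $|c^B(s,u)|\lesssim1+\log_+(s/|u-s|)$. The same bound holds for $c^Y$ when $u>s$. Indeed, the last two terms are bounded. In the first, the bound is immediate on the set $|u-r-s|\ge(u-s)/2$. On its complement, which has length $u-s$, we use $|Q(r)|\lesssim(u-s)^{-1}$. Integration in $u$ gives the third bound in \eqref{eq:gauss}.

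Passing to the limit in Riemann sums shows that $e(u,a)=\sum_j\partial_jV(a)\,c(u,u)^\top e_j$. It remains to expand $c(u,u)$. Since $R(r)K(r)=\kappa g^{-1}/r+O(r^{-1-\delta})$,
\[
c^B(u,u)=\kappa M\log u+\text{const}+o(1),\qquad u\to\infty .
\]
The first term of $c^Y(u,u)$ equals
\[
c^B(u,u)\sigma^\top\Big(\int_0^uQ\Big)^\top+\int_0^u\!\!\int_0^uR(r')\big(K(|r'-r|)-K(r')\big)\,dr'\,\sigma\sigma^\top Q(r)^\top dr .
\]
Splitting at $r'=2r$ gives
\[
\int_0^\infty|R(r')|\,\big|K(|r'-r|)-K(r')\big|\,dr'\lesssim1+\log_+r .
\]
The double integral therefore converges as $u\to\infty$. The second term of $c^Y(u,u)$ converges, and the third tends to zero. Hence
\[
c(u,u)=\kappa\,(M,\ MM^\top G'^\top)\log u+\text{const}+o(1),
\]
with a constant independent of $w$, and $|c(u,u)|\lesssim1+\log_+u$. By \eqref{eq:C}, the logarithmic part of $e$ is $\kappa D\log u$.

Derivatives in $a$ only replace $R,Q,\sigma,G',V$ by their derivatives, which obey the same bounds.
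\end{proof}

\begin{proposition}\label{prop:model}
The limit in \eqref{eq:area} exists. Let $b_\ep$ be given by \eqref{eq:counter}, and let $f=b+S$. For all $\beta\in(\alpha/3,H)$, $T$ and $n$, the norms $\nn{\bX^\ep}_{\beta,T,n}$, $\ep\in[0,1]$, are bounded in every $L^q(\Omega)$, and $\nn{\bX^\ep-\bX^0}_{\beta,T,n}\to0$ in probability.
\end{proposition}

\begin{proof}
\emph{Step 1: fluctuations.} Let $\psi$ be a centered step process, jointly Gaussian with $Z^a$. Fix components and write $\int\psi\,dZ^a=\sum_i\psi_i\eta_i$. Let $\tau=\sum_i\psi_i\otimes\eta_i\in L^2(\Omega)\otimes L^2(\Omega)$. By Wick's formula, the variance of the sum is $\|\tau\|^2+\langle\tau,\tau^\top\rangle\le2\|\tau\|^2$. Moreover $\|\tau\|^2=\E|\int\psi\,d\tilde Z|^2$, where $\tilde Z$ is an independent copy of $Z^a$. So \eqref{eq:gauss} and Minkowski's inequality give
\[
\Big\|\Big(\int_s^t\psi\,dZ^a\Big)^\circ\Big\|_2\lesssim h^{1-H}\sup_u\|\psi_u\|_2 .
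\]
For a partition $\pi$ of $[s,t]$, let $I^\pi=(\sum_iX^a_{s,t_i}\otimes Z^a_{t_i,t_{i+1}})^\circ$. The last bound shows that $I^\pi$ has a limit $I$ as $|\pi|\to0$, and that
\begin{equation}\label{eq:fluct}
\|I\|_2\lesssim h,\qquad\|I-I^\pi\|_2\lesssim|\pi|^Hh^{1-H},
\end{equation}
uniformly in $\ep\in[0,1]$. For $\ep>0$, $I$ is the centered Stieltjes integral. The case $\ep=0$, $A=\sigma=G'=I$ constructs $\bA^\circ$.

\emph{Step 2: means.} For $\ep>0$,
\begin{equation}\label{eq:mean}
\E\bJ^a_{s,t}=\int_s^t\big(e(u/\ep,a)-\kappa\log(1/\ep)D(a)+b(a)\big)du-\E\big[V'(a)[X^a_s]Z^a_{s,t}\big].
\end{equation}
The integrand is $O(1+|\log u|)$, as one sees by treating $u<\ep$ and $u\ge\ep$ separately. It converges to $\kappa D\log u+S+b$. Thus $|\E\bJ^a_{s,t}|\lesssim h(1+|\log h|)$. The same bound holds for $\ep=0$ by \eqref{eq:area} and \eqref{eq:gauss}.

\emph{Step 3: uniform bounds.} All moments are equivalent on the first two Wiener chaoses. Steps 1 and 2 also apply to derivatives in $a$. By Sobolev embedding in $a$, the $C^2$ norms of $X^\cdot_{s,t}$, $Z^\cdot_{s,t}$ and $\bJ^\cdot_{s,t}$ are bounded in $L^q(\Omega)$ by constant multiples of $h^H$, $h^{1-H}$ and $h(1+|\log h|)$. In view of \eqref{eq:chen}, Kolmogorov's chaining argument for rough paths \cite[Theorem 3.1]{FH} applies. It gives a continuous version of $\bA$ and the asserted moment bounds, for every $\beta<H$ and with $C^2$ in place of $C^1$.

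\emph{Step 4: convergence.} The frozen solution is
\[
X^a_t=\int_0^tR_\ep(t-u)\sigma\,dB^\ep_u+\sqrt{2\gamma_\ep}\int_0^tR_\ep(t-u)\,dW_u+m_\ep^{1/2}R_\ep(t)w .
\]
The first term tends to $M(a)X_t$ in $L^2(\Omega)$. To see this, use \eqref{eq:gauss}, the convergence $R_\ep\to R_0$ in $L^p_{loc}$, and an approximation of $R_0$ by step functions. The second term has variance $O(\ep^\alpha\int_0^{t/\ep}|R|^2)$, which tends to zero because $|R(u)|^2=o(u^{\alpha-1})$. The third term is $O(\ep^H|w|)$. It follows that $Z^a_t$ converges too.

So each $I^\pi$ converges, and by \eqref{eq:fluct} so does $I$. Together with \eqref{eq:mean} and \eqref{eq:C}, this gives $\bJ^a_{s,t}\to\cC(a)\bA_{s,t}+f(a)h$. By Step 3 and \eqref{eq:chen}, the models are equicontinuous in $(s,t,a)$ with high probability. The convergence in probability is therefore uniform. Interpolation with the bounds of Step 3 for a larger $\beta$ finishes the proof.
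\end{proof}

\section{Small-mass limit}\label{sec:limit}

Apart from the last two proofs, this section is deterministic. All models are assumed to have finite norms for every $\beta<H$. We fix exponents
\[
\alpha/3<\beta<H,\qquad\alpha-\beta<\theta<2\beta .
\]
Then $\theta>\beta$ and $\theta+\nu>1$.

For a path $x$ starting at $x_0$, define
\begin{gather*}
\Lambda=K_\ep*(G(x)-G(x_0)),\qquad Z=(B^\ep,\Lambda),\qquad P_t=m_\ep\dot x_t+\gamma_\ep(x_t-x_0)-U_t,\\
\rho_{s,t}=x_{s,t}-X^{x_s}_{s,t},\qquad\Xi_{s,t}=V(x_s)Z_{s,t}+\bJ^{x_s}_{s,t},\qquad N_\theta=\sup_{s<t}h^{-\theta}|\rho_{s,t}| .
\end{gather*}
For $\ep>0$, equation \eqref{eq:eps} reads
\[
P_t=m_\ep v_0+\int_0^tb_\ep(x)\,du+\int_0^tV(x)\,dZ,
\]
and we use this form for general $B^\ep$ and $U$. Since $x$ and $X^a$ are $C^1$ in time, $N_\theta<\infty$ and
\begin{equation}\label{eq:germ}
P_{s,t}=\Xi_{s,t}+o(h).
\end{equation}
For $\ep=0$ we have $P=0$, and \eqref{eq:germ} is exactly \eqref{eq:ii}.

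We use the sewing lemma \cite[Lemma 4.2]{FH} in the following form. Suppose that $\delta\Xi_{s,u,t}:=\Xi_{s,t}-\Xi_{s,u}-\Xi_{u,t}$ is bounded by $c\,h^{1+\eta}$ for some $\eta>0$. Then the Riemann sums of $\Xi$ converge to the increments of a path, and these increments differ from $\Xi_{s,t}$ by at most $C_\eta c\,h^{1+\eta}$. Under \eqref{eq:germ}, they are the increments of $P$.

We also need a formula for the frozen equation. Let $\Theta$ be $\nu$-H\"older and vanish on $(-\infty,0]$. The solution of $m_\ep\dot y+\gamma_\ep y+gK_\ep*y=m_\ep v_0+\Theta$, $y_0=0$, is
\begin{equation}\label{eq:duh}
y=m_\ep R_\ep v_0+\cR_\ep\Theta,\qquad(\cR_\ep\Theta)_t=\int_{-\infty}^t\dot R_\ep(t-u)\,\Theta_{t,u}\,du .
\end{equation}
For $\ep>0$ this holds because $\int_0^\infty\dot R_\ep=0$. For $\ep=0$ it is Marchaud's formula for the fractional derivative, valid since $\nu>1-\alpha$.

\begin{lemma}\label{lem:sch}
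Let $\varphi$ and $\Theta$ vanish on $(-\infty,0]$, and fix $0\le s<t$. Uniformly in $\ep\in[0,1]$:
\begin{enumerate}
\item[(a)] If $|\varphi_{s,u}|\le\sum_jc_j|u-s|^{p_j}$ for $u\in[0,t]$, with $p_j\in(0,\alpha)$, then
$|(K_\ep*\varphi)_{s,t}|\lesssim\sum_jc_jh^{1-\alpha+p_j}$.
\item[(b)] If $|\Theta_{u,u'}|\le|u'-u|^\nu(|u-s|+|u'-s|)^\beta$ for $u,u'\in[0,t]$, then $|(\cR_\ep\Theta)_{s,t}|\lesssim h^{2\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both hypotheses extend to negative times. For (a), let $k(u)=K_\ep(t-u)-K_\ep(s-u)1_{u<s}$. Its integral over $(-\infty,t)$ is zero, so
\begin{equation}\label{eq:k}
(K_\ep*\varphi)_{s,t}=\int_{-\infty}^tk(u)\,\varphi_{s,u}\,du .
\end{equation}
Use the bound on $K_\ep$ in \eqref{eq:unif} for $u>s-h$, and $|k(u)|\lesssim h(s-u)^{-1-\alpha}$ otherwise.

For (b), write
\begin{align*}
(\cR_\ep\Theta)_{s,t}&=\int_{s-h}^t\dot R_\ep(t-u)\Theta_{t,u}\,du-\int_{s-h}^s\dot R_\ep(s-u)\Theta_{s,u}\,du\\
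&\quad+\int_{-\infty}^{s-h}\big(\dot R_\ep(t-u)-\dot R_\ep(s-u)\big)\Theta_{s,u}\,du-\int_{-\infty}^{s-h}\dot R_\ep(t-u)\,du\;\Theta_{s,t}.
\end{align*}
By \eqref{eq:unif}, the first two terms are $O(h^\beta\int_0^{2h}r^{\beta-1}dr)$, the third is $O(h\int_h^\infty r^{2\beta-2}dr)$, and the last is $O(h^{\alpha-1+\nu+\beta})$. Each is $O(h^{2\beta})$.
\end{proof}

The next estimate is the core of the argument.

\begin{proposition}\label{prop:apriori}
Let $\ep\in[0,1]$, and let $x$ be a solution on $[0,T']$, $T'\le T$, with values in $\{|a|\le n\}$. Suppose that $|v_0|$, $\|x\|_{\beta,T'}$ and $\nn{\bX^\ep}_{\beta,T',n}$ are at most $L$. Then
\begin{equation}\label{eq:apriori}
|\rho_{s,t}|\le Ch^{2\beta},\qquad|P_{s,t}-\Xi_{s,t}|\le Ch^{\theta+\nu},
\end{equation}
where $C=C(L,n,T,\beta,\theta)$ does not depend on $\ep$.
\end{proposition}

\begin{proof}
Assume first that $N_\theta<\infty$. For $u<s$,
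\[
\rho_{s,u}=-\rho_{u,s}+X^{x_s}_{u,s}-X^{x_u}_{u,s}.
\]
Hence $|\rho_{s,u}|\lesssim(1+N_\theta)|u-s|^\theta$ for both orders of $s$ and $u$. For a smooth function $\phi$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\phi(x_u)-\phi(x_s)-\phi'(x_s)X^{x_s}_{s,u}=\phi'(x_s)\rho_{s,u}+\phi_2(x_s,x_u)[x_{s,u},x_{s,u}]
\end{equation}
with $\phi_2$ smooth. This is $O((1+N_\theta)|u-s|^\theta)$.

\emph{Step 1: the memory term.} Apply Lemma~\ref{lem:sch}(a) to $G(x)-G(x_0)$ and to $G(x)-G(x_0)-G'(x_s)X^{x_s}$, using \eqref{eq:taylor} for the second. We obtain
\begin{equation}\label{eq:Z}
|Z_{s,t}|\lesssim h^\nu,\qquad|Z_{s,t}-Z^{x_s}_{s,t}|\lesssim(1+N_\theta)h^{1-\alpha+\theta}.
\end{equation}

\emph{Step 2: sewing.} By \eqref{eq:chen}, for $s<u<t$,
\begin{align*}
\delta\Xi_{s,u,t}&=-\big(V(x_u)-V(x_s)-V'(x_s)[X^{x_s}_{s,u}]\big)Z_{u,t}\\
&\quad-V'(x_s)[X^{x_s}_{s,u}]\big((Z-Z^{x_u})_{u,t}+(Z^{x_u}-Z^{x_s})_{u,t}\big)+\bJ^{x_s}_{u,t}-\bJ^{x_u}_{u,t}.
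\end{align*}
By \eqref{eq:taylor} and \eqref{eq:Z}, each term is $O((1+N_\theta)h^{\theta+\nu})$. The sewing lemma gives
\begin{equation}\label{eq:sew}
|P_{s,t}-\Xi_{s,t}|\lesssim(1+N_\theta)h^{\theta+\nu}.
\end{equation}

\emph{Step 3: comparison with the frozen equation.} Fix $s$ and put $a=x_s$. By \eqref{eq:frozen}, the path $y=x-x_0-X^a$ is given by \eqref{eq:duh} with
\[
\Theta_u=P_{0,u}+g(a)\big(K_\ep*(x-x_0)\big)_u-\sigma(a)B^\ep_u .
\]
Let $q=G(x)-G(x_0)-G'(a)(x-x_0)$. Since $g=AG'$, we have $\Theta=P-P_0-V(a)Z-A(a)K_\ep*q$. For $u<u'$ this gives
\begin{equation}\label{eq:Theta}
\Theta_{u,u'}=(P_{u,u'}-\Xi_{u,u'})+\bJ^{x_u}_{u,u'}+\big(V(x_u)-V(x_s)\big)Z_{u,u'}-A(x_s)(K_\ep*q)_{u,u'}.
\end{equation}
Moreover,
\begin{equation}\label{eq:q}
q_{u,r}=G_2(x_u,x_r)[x_{u,r},x_{u,r}]+\big(G'(x_u)-G'(x_s)\big)x_{u,r},
\end{equation}
so $|q_{u,r}|\lesssim|r-u|^{2\beta}+|u-s|^\beta|r-u|^\beta$. Lemma~\ref{lem:sch}(a), \eqref{eq:Z} and \eqref{eq:sew} now yield
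\[
|\Theta_{u,u'}|\lesssim(1+N_\theta)\big(|u'-u|^{\nu+\beta}+|u-s|^\beta|u'-u|^\nu\big).
\]
We have $y_{s,t}=\rho_{s,t}$, and $m_\ep R_\ep v_0$ is uniformly Lipschitz by \eqref{eq:unif}. Lemma~\ref{lem:sch}(b) therefore gives
\begin{equation}\label{eq:gain}
N_{2\beta}\lesssim1+N_\theta .
\end{equation}

\emph{Step 4: closing the estimate.} The hypotheses give $N_\beta\lesssim1$. By interpolation, $N_\theta\lesssim N_{2\beta}^{\theta/\beta-1}$. The exponent is less than one and $N_{2\beta}$ is finite, so \eqref{eq:gain} gives $N_{2\beta}\lesssim1$. With \eqref{eq:sew}, this is \eqref{eq:apriori}.

It remains to check that $N_\theta<\infty$ when $\ep=0$. By \eqref{eq:i}, this is true for some exponent larger than $H$. That exponent is admissible once $\beta$ is close to $H$. Then \eqref{eq:gain} shows that $N_{2\beta}<\infty$ for every $\beta<H$.
\end{proof}

\begin{proposition}\label{prop:uniq}
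Let $\ep=0$, and let $x,\bar x$ be solutions for the same model that satisfy the hypotheses of Proposition~\ref{prop:apriori}. There are $\tau,C>0$, depending only on $L,n,T,\beta,\theta$, such that
\[
\sup_{t\le\tau\wedge T'}|x_t-\bar x_t|\le C|x_0-\bar x_0| .
\]
If $x_0=\bar x_0$, then $x=\bar x$ on $[0,T']$.
\end{proposition}

\begin{proof}
On an interval $[0,t_1]\subset[0,T']$, let
\[
\Delta_\theta=|x_0-\bar x_0|+\sup_{s<t}h^{-\theta}|\rho_{s,t}-\bar\rho_{s,t}| ,
\]
which is finite by \eqref{eq:apriori}. From $x_{s,t}=M(x_s)X_{s,t}+\rho_{s,t}$ we get first $\sup|x-\bar x|\lesssim\Delta_\theta$, and then $\|x-\bar x\|_{\beta,t_1}\lesssim\Delta_\theta$.

We repeat Steps 1--3 above for differences. For smooth $\phi$, write $\phi(x_u)-\phi(x_s)=\phi_1(x_s,x_u)x_{s,u}$ with $\phi_1$ smooth. Each expression in those steps is then a sum of products of smooth functions of the path and of increments that have already been estimated. We subtract by changing one factor at a time. Applied to \eqref{eq:taylor} and \eqref{eq:q}, this shows that their differences satisfy the earlier bounds with an additional factor $\Delta_\theta$. By linearity, Lemma~\ref{lem:sch}(a) gives
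\[
|(Z-\bar Z)_{s,t}|\lesssim\Delta_\theta h^\nu,\qquad\big|(Z-Z^{x_s})_{s,t}-(\bar Z-Z^{\bar x_s})_{s,t}\big|\lesssim\Delta_\theta h^{1-\alpha+\theta}.
\]
Thus $|\delta(\Xi-\bar\Xi)_{s,u,t}|\lesssim\Delta_\theta h^{\theta+\nu}$. Since $\Xi-\bar\Xi=o(h)$, the sewing lemma gives $|(\Xi-\bar\Xi)_{s,t}|\lesssim\Delta_\theta h^{\theta+\nu}$. By \eqref{eq:Theta},
\[
\big|g(x_s)^{-1}\Theta_{u,u'}-g(\bar x_s)^{-1}\bar\Theta_{u,u'}\big|\lesssim\Delta_\theta\big(|u'-u|^{\nu+\beta}+|u-s|^\beta|u'-u|^\nu\big).
\]
Since $R_0=g^{-1}R_*$, Lemma~\ref{lem:sch}(b) yields
\begin{equation}\label{eq:diff}
|\rho_{s,t}-\bar\rho_{s,t}|\lesssim\Delta_\theta h^{2\beta}.
\end{equation}
For $t_1\le\tau$ we obtain $\Delta_\theta\le|x_0-\bar x_0|+C\tau^{2\beta-\theta}\Delta_\theta$. A small $\tau$ gives the first claim.

Suppose now that $x=\bar x$ on $[0,t_0]$, and take $t_1=(t_0+\tau)\wedge T'$. For $s\le t_0<t$ we have $(\rho-\bar\rho)_{s,t}=(\rho-\bar\rho)_{t_0,t}$. So only increments with $h\le\tau$ matter in $\Delta_\theta$, and \eqref{eq:diff} gives $\Delta_\theta=0$. Iteration proves uniqueness.
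\end{proof}

\begin{proposition}\label{prop:conv}
Let $\ep_j\to0$. Suppose that the vectors $v_0^j$ are bounded, that $U^j\to0$ locally uniformly, and that $\bX^{\ep_j}\to\bX^0$ in all the norms $\nn{\cdot}_{\beta,T,n}$. Then for every $x_0$, the limiting equation has a unique maximal solution $x$ on $[0,\zeta)$, with $\zeta>0$. If $\zeta<\infty$, then $\|x\|_{\beta,t}\to\infty$ as $t\uparrow\zeta$. For $T<\zeta$, the solutions $x^j$ starting at $x_0$ satisfy $\|x^j-x\|_{\beta,T}\to0$.
\end{proposition}

\begin{proof}
Fix $L,T>0$ and $\beta'\in(\beta,H)$. Let $T_j$ be the supremum of the $t\le T$ for which $\|x^j\|_{\beta,t}\le L$. By \eqref{eq:apriori}, $P^j$ is bounded on $[0,T_j)$. So is $\dot x^j$ for fixed $j$, and the solution continues past $T_j$. It is $C^1$, so either $T_j=T$ or $\|x^j\|_{\beta,T_j}=L$.

Since $2\beta>\beta'$, \eqref{eq:apriori} also bounds $\|x^j\|_{\beta',T_j}$ uniformly in $j$. Along a subsequence, $T_j\to T_*$ and the stopped paths converge in the $\beta$-H\"older norm to a path $x$. Either $T_*=T$ or $\|x\|_{\beta,T_*}=L$. In particular $T_*>0$.

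The paths $P^j$ are uniformly $\nu$-H\"older on $[0,T_j]$, by \eqref{eq:apriori} and \eqref{eq:Z}. Their time integrals
\[
m_{\ep_j}(x^j_t-x_0)+\int_0^t\big(\gamma_{\ep_j}(x^j_u-x_0)-U^j_u\big)du
\]
tend to zero uniformly. Hence $P^j\to0$. Also $\Lambda^j\to\Lambda$, because $K_{\ep_j}\to K_0$ in $L^1_{loc}$. Passing to the limit in \eqref{eq:apriori} shows that $x$ solves the limiting equation on $[0,T_*]$.

By Proposition~\ref{prop:uniq}, all solutions agree on their common interval. Let $\zeta$ be the supremum of the lengths of these intervals. If $\zeta<\infty$, take $T>\zeta$. Then $T_*\le\zeta<T$, so $\|x\|_{\beta,T_*}=L$. As $L$ is arbitrary, the norm blows up at $\zeta$.

If $T<\zeta$, take $L>\|x\|_{\beta,T}$. No subsequential limit can have norm $L$, so $T_j=T$ for large $j$. The whole sequence converges by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
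By Proposition~\ref{prop:model}, every sequence $\ep\to0$ has a subsequence along which the hypotheses of Proposition~\ref{prop:conv} hold almost surely. This gives (a). It also gives almost sure convergence on $\{\zeta>T\}$ along that subsequence, which implies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Let $\ell=\kappa\log(1/\ep)=t_\ep^{-\alpha}$ and $\ep'=\ep/t_\ep$, so that $\ep'\to0$. In the integrated form of \eqref{eq:eps}, replace $t$ by $t_\ep t$ and multiply by $t_\ep^{\alpha-1}$. The path $t\mapsto x^\ep_{t_\ep t}$ then solves \eqref{eq:eps} with parameter $\ep'$ and force $b/\ell$. The vector $v_0$ is replaced by $t_\ep v_0$, and the random inputs by $\ell^{-1/2}$ times a copy of $(B^{\ep'},W,w)$.

Let $(X^a,Z^a,\bJ^a)$ be the model of Proposition~\ref{prop:model} at parameter $\ep'$. The model of the rescaled equation has the law of
\[
\Big(\ell^{-1/2}X^a,\ \ \ell^{-1/2}Z^a,\ \ \ell^{-1}\bJ^a_{s,t}+\frac{\log(1/\ep')}{\log(1/\ep)}D(a)h\Big).
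\]
By that proposition, it converges in probability to $(0,0,D(a)h)$, which is the model of \eqref{eq:det}. Proposition~\ref{prop:conv}, applied along subsequences, gives the first claims.

If $y$ were constant, then $\Lambda=0$, and \eqref{eq:ii} would give $D(x_0)=0$. So if $D(x_0)\ne0$, there is $t$ with $y_t\neq x_0$. Then $x^\ep_{t_\ep t}\to y_t$ in probability while $t_\ep t\to0$. This rules out tightness along every subsequence.
\end{proof}

\section{Equilibrium limit}\label{sec:eq}

We first compute the drifts. Let $\Pi=I-G'g^{-1}G'^\top$ be the orthogonal projection onto the complement of the range of $G'$.

\begin{lemma}\label{lem:drift}
If $A=\sigma=G'^\top$, then $D=0$ and $S=-\frac12\nabla\log\det g$. If $A=G'^\top$ and $\sigma=\sqrt\cT\,G'^\top$, then \eqref{eq:temp} holds.
\end{lemma}

\begin{proof}
In the first case $M=g^{-1}G'^\top$, so $MM^\top=g^{-1}$ and $M\Pi=0$. By \eqref{eq:C}, $\cC_{kl}=(M_k\cdot\nabla G'^\top)\Pi e_l$. Hence $D=\sum_j\partial_jG'^\top\,\Pi M^\top e_j=0$. Multiplying $M$ by $\sqrt\cT$ in \eqref{eq:D} turns $D$ into $\cT D+\frac12gMM^\top\nabla\cT=\frac12\nabla\cT$, which is \eqref{eq:temp}.

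To find $S$, we use the notation of the proof of Lemma~\ref{lem:gauss}, with $\ep=1$ and $w=0$. Put $\bar c(u)=c^B(u,u)-c^Y(u,u)G'^\top$, so that $e(u,a)=\sum_j\partial_jG'^\top\,\bar c(u)^\top e_j$. The logarithms cancel in $\bar c(u)$, so it has a limit $\bar c(\infty)$. Since $G'^\top\Pi=0$, we have $\bar c\,\Pi=0$, that is, $\bar c=\bar c\,G'M$.

The matrix $R$ is a function of the symmetric matrix $g$, and $\sigma\sigma^\top=g$. So the covariances below are symmetric and commute. By \eqref{eq:R},
\[
\frac{d}{dt}\E[\dot X^a_t\otimes\dot X^a_t]=2\dot R\,(gQ+\gamma\dot R)=-2m\dot R\ddot R .
\]
As $\dot R(0)=I/m$, we get $m\E[\dot X^a_t\otimes\dot X^a_t]=I-m^2\dot R(t)^2\to I$.

By \eqref{eq:frozen}, $\sigma\,dB^1-g\,dY=d(m\dot X^a+\gamma X^a-\sqrt{2\gamma}\,W)$. The It\^o integral of $X^a$ against $W$ has mean zero. An integration by parts therefore gives
\[
\int_0^t\bar c(u)G'\,du=m\E[X^a_t\otimes\dot X^a_t]+\frac\gamma2\E[X^a_t\otimes X^a_t]-m\int_0^t\E[\dot X^a_u\otimes\dot X^a_u]\,du .
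\]
The first two terms are $O(t^H)$ and $O(t^\alpha)$. Dividing by $t$, we find $\bar c(\infty)G'=-I$, so $\bar c(\infty)=-M$. Hence
\[
S_i=-\operatorname{tr}\big(g^{-1}G'^\top\partial_iG'\big)=-\tfrac12\partial_i\log\det g .\qedhere
\]
\end{proof}

From now on Assumption~\ref{as:eq} holds, and $f=-\nabla(\Phi+\frac12\log\det g)$. We regard $X$ and $\bA$ as measurable functions of the path $B$, with $X$ given by Marchaud's formula.

\begin{lemma}\label{lem:riem}
For $B$ in a Borel set of full measure, the following holds for all $T$. For every path $x$ that is $\beta$-H\"older on $[0,T]$ and every dyadic $t\le T$,
\begin{equation}\label{eq:vanish}
\lim_{n\to\infty}\sum_{t_i<t}\cC(x_{t_i})\bA_{t_i,t_{i+1}}=0 .
\end{equation}
Moreover, for paths that satisfy \eqref{eq:i}, conditions \eqref{eq:ii} and \eqref{eq:riem} are equivalent.
\end{lemma}

\begin{proof}
The difference $\bA-\bA^\circ$ is a multiple of the identity, and $D=0$. So $\cC\bA=\cC\bA^\circ$. Let $\mathcal A^n$ be the piecewise linear path with increments $\bA^\circ_{t_i,t_{i+1}}$ on the dyadic grid. Between grid points $s<t$, its increment is $\bA^\circ_{s,t}$ minus the corresponding centered Riemann sum. By \eqref{eq:fluct}, for $0<\eta<\beta/2$ and all $s<t$,
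\[
\|\mathcal A^n_{s,t}\|_q\lesssim2^{-n\eta}h^{1-\eta}.
\]
By Kolmogorov's criterion and the Borel--Cantelli lemma, $\|\mathcal A^n\|_{1-2\eta,T}\to0$ almost surely. Since $\beta+1-2\eta>1$, Young's bound on Riemann sums gives \eqref{eq:vanish}.

Under \eqref{eq:i}, Steps 1 and 2 of Proposition~\ref{prop:apriori} show that $\Xi$ satisfies the hypothesis of the sewing lemma. Thus $\Xi_{s,t}=o(h)$ if and only if the dyadic Riemann sums of $\Xi$ tend to zero. By \eqref{eq:vanish}, this is \eqref{eq:riem}.
\end{proof}

\begin{proposition}\label{prop:ae}
For Lebesgue almost every $x_0$ in the unit ball, $\zeta=\infty$ almost surely.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:drift}, the limiting equation does not depend on $m,\gamma,K$ or the initial velocity, so we may choose them. Take $m=\gamma=1$, $v_0=0$, $w$ standard Gaussian, and
\[
K_\ep(t)=\sum_{k\ge1}c_ke^{-\lambda_kt},\qquad c_k=\kappa\ep^{-\alpha}k^{-1-\alpha},\quad\lambda_k=(\ep k)^{-1}.
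\]

Suppose first that $e^{-\Phi}$ is integrable. Keeping $n$ terms of $K_\ep$ leads, as in \cite{GHMN}, to the Markovian system
\begin{equation}\label{eq:markov}
\begin{aligned}
dx&=v\,dt,\\
m_\ep\,dv&=\Big(-\gamma_\ep v-\nabla\Phi(x)-G'(x)^\top\sum_{k\le n}\sqrt{c_k}\,z_k\Big)dt+\sqrt{2\gamma_\ep}\,dW,\\
dz_k&=\big(-\lambda_kz_k+\sqrt{c_k}\,G'(x)v\big)dt+\sqrt{2\lambda_k}\,dW_k,
\end{aligned}
\end{equation}
with independent Brownian motions $W_k$ in $\R^N$. The energy $\mathcal E=\Phi(x)+\frac12m_\ep|v|^2+\frac12\sum|z_k|^2$ has a drift that is bounded above, so there is no explosion. The probability measure proportional to $e^{-\mathcal E}$ solves the stationary Fokker--Planck equation and is invariant. We start from this measure. Eliminating the $z_k$ gives \eqref{eq:eps} with the truncated kernel and the matching noise. As $n\to\infty$, the kernel and the noise converge. So $x$ converges to $x^\ep$ in probability, in $C^1$ on compact subintervals of the interval of existence of $x^\ep$.

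We claim that for $s<t\le T$, every $q$ and $n\ge4T/\ep$,
\begin{equation}\label{eq:stat}
\|G(x_t)-G(x_s)\|_q\lesssim h^H,
\end{equation}
uniformly in $\ep$, $n$ and $\Phi$. For $h\le\ep$, this follows from $\|v_u\|_q\lesssim\ep^{H-1}$ and the boundedness of $G'$. For $h>\ep$, let $\mathcal I=\{k\le n:\lambda_kh\le1\}$ and $c_{\mathcal I}=\sum_{\mathcal I}c_k$. Then $c_{\mathcal I}\gtrsim h^{-\alpha}$. By \eqref{eq:markov},
\[
c_{\mathcal I}\big(G(x_t)-G(x_s)\big)=\sum_{\mathcal I}\sqrt{c_k}\,(z_k)_{s,t}+\int_s^t\sum_{\mathcal I}\lambda_k\sqrt{c_k}\,z_k\,du-\sum_{\mathcal I}\sqrt{2\lambda_kc_k}\,(W_k)_{s,t}.
\]
At each fixed time the $z_k$ are independent standard Gaussians. Each of the three terms on the right therefore has $L^q$ norm $O(\sqrt{c_{\mathcal I}})$. This proves \eqref{eq:stat}.

By Kolmogorov's criterion, all moments of $\|G(x)\|_{\beta,T}$ are uniformly bounded. Assumption~\ref{as:eq} gives $c'>0$ such that $|G(a)-G(a')|\ge c'|a-a'|$ whenever $|a-a'|\le c'$. Cut $[0,T]$ into intervals on which $G(x)$ moves by less than $c'^2$. By continuity, $x$ moves by less than $c'$ on each of them, and we obtain $\|x\|_{\beta,T}\lesssim1+\|G(x)\|_{\beta,T}^{1/\beta}$. Hence $\P\{\|x\|_{\beta,T}>L\}\le C_qL^{-q}$ for every $q$, with $C_q$ independent of $\ep,n,\Phi$. Letting $n\to\infty$, the same bound holds for the event
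\[
E^\ep_L=\big\{x^\ep\text{ exists on }[0,t]\text{ and }\|x^\ep\|_{\beta,t}>L,\text{ for some }t\le T\big\}.
\]

Now let $\Phi$ be only bounded below, and let $L\ge1$. We can increase $\Phi$ outside the ball of radius $2+LT^\beta$ so that $\int e^{-\Phi}\lesssim L^d$. For $|x_0|\le1$, this does not change the event $E^\ep_L$. The original $e^{-\Phi}$ is bounded below on the unit ball, so
\[
\int_{|x_0|\le1}\P_{x_0}(E^\ep_L)\,dx_0\lesssim L^{d-q}.
\]
Take a sequence $\ep_j\to0$ along which the models converge almost surely. If $\zeta\le T$, then by Proposition~\ref{prop:conv} the event $E^{\ep_j}_L$ occurs for all large $j$. Fatou's lemma gives $\int_{|x_0|\le1}\P_{x_0}\{\zeta\le T\}\,dx_0\lesssim L^{d-q}$. Choose $q>d$, and let $L\to\infty$ and then $T\to\infty$.
\end{proof}

To reach every initial position, we use Girsanov's theorem for fractional Brownian motion \cite{NO} in the following form. Let $\psi$ be adapted to $B$, with $\psi_0=0$. Suppose that $\psi$ is H\"older on $[0,T]$ with an exponent larger than $\frac12-H$ and a deterministic bound on its norm. Then the law of $B+\int_0^\cdot\psi\,du$ on $[0,T]$ is absolutely continuous with respect to that of $B$.

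\begin{proof}[Proof of Theorem~\ref{thm:eq}]
Lemmas~\ref{lem:drift} and~\ref{lem:riem} give the drifts and the characterization \eqref{eq:riem}. We show that $\zeta=\infty$ for a given $x_0$. By Proposition~\ref{prop:ae}, there is a point $\bar x_0$ from which the solution is almost surely global. For $\lambda\in[0,1]$, let $x^\lambda$ be the solution starting at $x_0+\lambda(\bar x_0-x_0)$. Thus $x^0=x$.

\emph{Step 1: a common interval of existence.} Fix $L,T\ge1$, $\beta'\in(\beta,H)$ and $n=|x_0|+|\bar x_0|+1$. For $t_0\in(0,1]$, let
\[
\tau=t_0\wedge\inf\{t:\nn{\bX^0}_{\beta',t,n}>L\}.
\]
If $t\le\tau$ and $\|x^\lambda\|_{\beta,t}\le1$, then \eqref{eq:apriori} gives $\|x^\lambda\|_{\beta,t}\le Ct^{\beta'-\beta}$. Choose $t_0=t_0(L)$ small. By continuity in $t$ and the blow-up criterion, every $x^\lambda$ then exists on $[0,\tau]$, with $\|x^\lambda\|_{\beta,\tau}\le1$. By Proposition~\ref{prop:uniq}, we may also assume that
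\begin{equation}\label{eq:lip}
\sup_{t\le\tau}|x^\lambda_t-x^{\lambda'}_t|\le C|\lambda-\lambda'|
\end{equation}
with a deterministic $C$.

\emph{Step 2: a shift of the noise.} Let $\lambda(\cdot):\R\to[0,1]$ be Lipschitz, equal to $1$ on $(-\infty,0]$ and to $0$ on $[t_0/2,\infty)$. Put $y^\lambda_u=G(x^\lambda_{(u\vee0)\wedge\tau})$ and
\[
\omega(s,u)=y_u^{\lambda(u)}-y_u^{\lambda(s)},\qquad\psi_s=\int_{-\infty}^s\dot K_0(s-u)\,\omega(s,u)\,du .
\]
The process $\psi$ is adapted and $\psi_0=0$. By \eqref{eq:lip},
\[
|\omega(s,u)|\lesssim|s-u|\wedge1,\qquad|\omega(t,u)-\omega(s,u)|\lesssim h .
\]
Splitting the integrals at $u=s-h$ gives
\[
|\psi_{s,t}|\lesssim\int_0^{2h}r^{-\alpha}dr+h\int_h^\infty r^{-1-\alpha}dr\lesssim h^{1-\alpha}.
\]
Since $1-\alpha>\frac12-H$, the law of $\hat B=B+\int_0^\cdot\psi\,du$ on $[0,T]$ is absolutely continuous with respect to that of $B$. So, almost surely, Lemma~\ref{lem:riem} applies to $\hat B$, and the solution from $\bar x_0$ driven by $\hat B$ exists on $[0,T]$.

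\emph{Step 3: identification of that solution.} On the event $\{\tau=t_0\}$, define $\hat x_t=x_t^{\lambda(t)}$ for $t<\zeta\wedge T$. This path starts at $\bar x_0$ and equals $x$ after time $t_0/2$. We work on a compact subinterval. By \eqref{eq:apriori} and \eqref{eq:lip},
\[
\hat x_{s,t}=M(\hat x_s)X_{s,t}+O(h^{2\beta}).
\]
The process associated with $\hat B$ is $\hat X=X+R_**\psi$, and $R_**\psi$ is $\alpha$-H\"older. So $\hat x$ satisfies \eqref{eq:i} with $\hat X$ in place of $X$.

Let $\hat\Lambda$ and $\Lambda^\lambda$ be the memory terms of $\hat x$ and $x^\lambda$. For small $h$, \eqref{eq:k} gives
\[
\hat\Lambda_{s,t}-\Lambda^{\lambda(s)}_{s,t}=\int_{-\infty}^tk(u)\,\omega(s,u)\,du=h\psi_s+O(h^{2-\alpha}).
\]
For the last equality, use $|\omega(s,u)|\lesssim|s-u|$ together with $|k(u)-h\dot K_0(s-u)|\lesssim h^2(s-u)^{-2-\alpha}$ for $u<s-h$. The range $u>s-h$ contributes $O(h^{2-\alpha})$ to both the integral and $h\psi_s$. We also have $\hat B_{s,t}=B_{s,t}+h\psi_s+O(h^{2-\alpha})$.

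Condition \eqref{eq:ii} holds for $x^\lambda$ uniformly in $\lambda$, by \eqref{eq:apriori}. Therefore
\[
G'(\hat x_s)^\top(\hat\Lambda-\hat B)_{s,t}=f(\hat x_s)h+\cC(\hat x_s)\bA_{s,t}+o(h).
\]
Sum this over dyadic partitions and use \eqref{eq:vanish}. It follows that $\hat x$ satisfies \eqref{eq:riem} with $\hat B$ in place of $B$. By Lemma~\ref{lem:riem} and uniqueness, $\hat x$ is the solution from $\bar x_0$ driven by $\hat B$.

Consequently $\hat x$, and hence $x$, has a finite $\beta$-H\"older norm on $[0,\zeta\wedge T)$. By Theorem~\ref{thm:main}(a), $\zeta>T$ almost surely on $\{\tau=t_0\}$. Thus
\[
\P\{\zeta\le T\}\le\P\big\{\nn{\bX^0}_{\beta',1,n}>L\big\}\to0,\qquad L\to\infty .
\]
So $\zeta=\infty$ almost surely, and the convergence follows from Theorem~\ref{thm:main}(b).

Finally, suppose that $x_0$ has density proportional to $e^{-\Phi}$. Then $x$ is the limit in law, as $n\to\infty$ and then $\ep\to0$, of the stationary position processes in \eqref{eq:markov}. Hence it is stationary.
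\end{proof}

\section{Discussion}

For power-law memory with $\alpha\in(0,1)$, the existence of the small-mass limit is decided by the vector field $D$. It is computed from the friction and noise coefficients alone, and it vanishes under the fluctuation-dissipation relation. An overdamped model obtained by deleting the inertial term in a non-uniform temperature therefore omits a force that is unbounded as the mass tends to zero.

Several questions remain. Out of equilibrium, Theorem~\ref{thm:main} holds up to the time $\zeta$, and we do not know whether bounded coefficients with uniformly positive friction rule out explosion. Theorem~\ref{thm:fail} describes the uncorrected motion only on the time scale $t_\ep$. It suggests that at fixed times the particle concentrates near stable zeros of $D$, such as local maxima of the temperature, but we have not proved this. Our method also uses the fact that the velocity enters the memory through a Jacobian $G'$, as it does in the Hamiltonian derivation \cite{Zw}. The general matrices allowed in \cite{LW}, and the critical exponent $\alpha=1$, are not covered.

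\end{document}
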